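\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Strictly Convex Drawings of Planar Graphs in Optimal Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that three-connected planar graphs with $n$ vertices can be drawn
with strictly convex faces on a grid of area $O(n^3)$. This is optimal, and
it improves the $O(n^4)$ bound of B\'ar\'any and Rote. The grid may have any
shape between $O(n)\times O(n^2)$ and $O(n^{3/2})\times O(n^{3/2})$. If no
face has more than $k$ sides, area $O(n^2k)$ is enough. The drawings are built
from a Schnyder wood of the dual graph by prescribing slopes and solving for
lengths.
\end{abstract}

\section{Introduction}
We call a crossing-free straight-line drawing of a graph \emph{strictly
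convex} if each face, the outer one included, is bounded by a convex polygon
with no angle of $180^\circ$.

\begin{theorem}\label{main}
Let $G$ be a three-connected plane graph with $n$ vertices.
\begin{enumerate}
\item[\rm(i)] If no face has more than $k$ edges and $1\le w\le k$, then $G$
has a strictly convex drawing, with the given outer face, on an
$O(nw)\times O(nk/w)$ grid. The area is $O(n^2k)$.
\item[\rm(ii)] There are absolute constants $C,C'>0$ such that $G$ has a
strictly convex drawing on every $W\times H$ grid with
\[ \min\{W,H\}\ge Cn \quad\text{and}\quad WH\ge Cn^3, \]
whereas the wheel with $n$ vertices has none if $\min\{W,H\}<C'n$ or
$WH<C'n^3$.
\item[\rm(iii)] For every fixed bound on the face size, $G$ has a strictly
convex drawing on an $O(n)\times O(n)$ grid.
\end{enumerate}
A drawing on an $O(n)\times O(n^2)$ grid can be found with $O(n)$ arithmetic
operations.
\end{theorem}

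Part~(ii) determines, up to constant factors, which grids accommodate all
three-connected planar graphs with $n$ vertices. Part~(i) is optimal for
bounded $k$ and for $k=\Omega(n)$; for intermediate $k$ a gap remains, see
Section~\ref{sec:conclusion}. Our constants are absolute, but they were
chosen for easy verification and are very large. We do not claim linear time
for the general case of part~(i), where a system of linear equations has to be
solved.

The plan of the proof is as follows. The edge vectors of a Schnyder drawing
can be read as flows in three trees of the dual graph, each tree having one
fixed direction. Straight angles occur only between the flows of siblings. We
give siblings slightly different directions and adjust the lengths so that
the faces close up again. This produces a strictly convex drawing of diameter
$O(n)$ with real coordinates. Its faces are curved enough to survive rounding
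to a lattice with $O(k)$ points per unit area.

\paragraph{Historic context.}
Straight-line drawings on $O(n)\times O(n)$ grids are due to de~Fraysseix,
Pach and Pollack~\cite{FPP} and to Schnyder~\cite{S}. For three-connected
graphs, the same size permits convex faces, as long as straight angles are
tolerated~\cite{CK,DTV,F,BFM}.

Strict convexity is more expensive, since a strictly convex lattice $n$-gon
has area $\Omega(n^3)$ \cite{A,BT}. Chrobak, Goodrich and Tamassia~\cite{CGT}
announced an $O(n^3)\times O(n^3)$ grid, and Rote~\cite{R} obtained
$O(n^{7/3})\times O(n^{7/3})$. B\'ar\'any and Rote~\cite{BR} proved the bound
$O(nw)\times O(n^2k/w)$ for $1\le w\le k$, which gives area $O(n^4)$ in
general, and the bound $O(n)\times O(n)$ for $k\le4$. Theorem~\ref{main} saves
a factor $n$ in the first of these bounds for all $k$ and $w$. Bekos,
Gronemann, Montecchiani and Symvonis~\cite{BGMS} reached area $O(n^4)$ with
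much smaller constants, on a $2(n-1)\times(5n^3-4n^2)$ grid. Closing the gap
between $n^3$ and $n^4$ is Open Problem~23 in the survey of Di~Battista and
Frati~\cite{DF}, and the gap is still reported in~\cite{BDFLS}.

B\'ar\'any and Rote also showed that local perturbations of a Schnyder drawing
cannot beat $n^4$. We avoid this obstacle because changing the directions
deforms the drawing globally. For the final rounding we do follow their scheme
\cite{R,BR}: a rough perturbation pushes the ``critical'' vertices outward,
after which a fine perturbation can handle every chain separately. Varying the
lengths of the flows while keeping three fixed directions corresponds to the
known Schnyder drawings with weighted faces, see for example~\cite{BHL}. We
also use the heavy and light children of Sleator and Tarjan~\cite{ST}, and a
standard covering argument from Diophantine approximation
(Section~\ref{sec:good}).

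\section{Preliminaries: Schnyder Woods in the Dual Graph}
\label{sec:schnyder}

Join a new vertex in the outer face of $G$ to three outer vertices. The graph
stays three-connected, and hence its dual $G^*$ is three-connected. The
vertices of $G^*$ are the inner faces of $G$ and the three parts
$b_1,b_2,b_3$ of the outer face, in counterclockwise order. We take the
triangle $b_1b_2b_3$ as the outer face of $G^*$. The outer edges of $G$ that
bound $b_i$ form \emph{side}~$i$ of~$G$.

By a theorem of Felsner~\cite{F} (see also \cite[Chapter~2]{Fbook}), $G^*$ has
a \emph{Schnyder wood}. This is a set of directed arcs with colors $1,2,3$,
taken modulo~3, with the following properties.
\begin{enumerate}
\item[(S1)] Each edge carries one arc, or two opposite arcs of different
colors.
\item[(S2)] Each vertex has one outgoing arc of each color, in the
counterclockwise order $1,2,3$. (At $b_i$, the arc of color $i$ is a half-edge
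into the outer face.) Incoming arcs of color $i$ lie in the closed
counterclockwise sector from the outgoing arc $i+1$ to the outgoing arc $i+2$.
\item[(S3)] The arcs of color $i$ form a spanning tree directed towards $b_i$.
The three paths from a vertex to the three roots have only their starting
point in common.
\end{enumerate}
It can be computed in linear time~\cite{DTV,BFM}.

By (S3), all arcs entering $b_i$ have color $i$. By (S2), the two arcs that
leave $b_i$ must then run along the triangle $b_1b_2b_3$. We discard the edges
of this triangle. What remains of color $i$ is a tree $T_i$ whose nodes are
the root $b_i$ and the inner faces of $G$. Each edge of side $i$ is crossed by
a single arc, which comes from a child of $b_i$. We order the children of an
inner face counterclockwise around that face, and the children of $b_i$
counterclockwise along the outer cycle. The tree $T_i$ has at most $2n$ nodes,
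and each node has at most $k$ children.

We will recognize strictly convex drawings by the following folklore
criterion. A closed polygon with $r\ge3$ nonzero edges is \emph{sorted} if its
edges, in their cyclic order, have direction angles
$\varphi_1<\dots<\varphi_r<\varphi_1+360^\circ$. The sorted polygons are
exactly the strictly convex polygons, traversed counterclockwise.

\begin{lemma}\label{criterion}
Place the vertices of $G$ so that the outer cycle and all inner face cycles,
each traversed in its counterclockwise order in $G$, become sorted polygons.
Then the placement is a strictly convex drawing of $G$.
\end{lemma}
\begin{proof}
Extend the placement to a continuous map $\Phi$ on the disk bounded by the
outer cycle, sending each inner face homeomorphically to its polygon. The
winding numbers of the inner face cycles add up to that of the outer cycle.
So a point on none of the edges has one preimage if it is inside the outer
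polygon, and none otherwise. The two faces at an inner edge are mapped to
opposite sides of it, and the faces around a vertex follow each other
counterclockwise. Hence $\Phi$ is an open map onto the region bounded by the
outer polygon. If two points had the same image, a whole open set of points
would have two preimages. Therefore $\Phi$ is injective.
\end{proof}

\section{Drawings from Edge Vectors}
\label{sec:vectors}

From now on $k$ is any real upper bound on the face sizes, and $w,h\ge1$ are
real numbers with $wh=k$. We work with the lattice
\[ \Lambda=\tfrac1w\mathbb Z\times\tfrac1h\mathbb Z . \]
Stretching the axes turns a drawing of diameter $O(n)$ on $\Lambda$ into a
drawing on an $O(nw)\times O(nh)$ integer grid.

A slope $\sigma$ is \emph{good} if for every point $(x,y)\in\mathbb R^2$ there
is a lattice point
\begin{equation}\label{eq:good}
(x+\xi,\;y+\sigma\xi+\zeta)\in\Lambda
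\qquad\text{with } |\xi|\le1,\ |\zeta|\le 6/k .
\end{equation}

Let $a_1,a_2,a_3$ be the unit vectors with directions $0^\circ$, $120^\circ$,
$240^\circ$, and let $s_1=0$, $s_2=-\sqrt3$, $s_3=\sqrt3$ be their slopes. A
vector \emph{points along} $a_i$ if it has a positive inner product with $a_i$
and its slope is within $1/100$ of $s_i$. Its direction then differs from
$a_i$ by less than $1^\circ$. We fix
\[ L=10^6,\qquad \delta=10^{-4}. \]
A system of vectors $D_i(F)$, one for each color $i$ and each inner face $F$,
is \emph{admissible} if it satisfies three conditions.
\begin{enumerate}
\item[(A1)] $D_i(F)$ points along $a_i$.
\item[(A2)] For every inner face $F$,
\[ \sum_{i=1}^3 D_i(F)=\sum_{i=1}^3\ \sum_{c\text{ child of $F$ in }T_i}D_i(c). \]
\item[(A3)] For every node of $T_i$, with children $c_1,\dots,c_K$, there is a
number $\omega\ge1$ such that $D_i(c_1),\dots,D_i(c_K)$ have length at least
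$L\omega$, their slopes are good, and each of these slopes exceeds the
preceding one by at least $\delta/(k\omega)$.
\end{enumerate}
The \emph{size} of the system is
$\sum_i\sum_{c\text{ child of }b_i}|D_i(c)|$.

\begin{proposition}\label{rounding}
If there is an admissible system of size $S$, then $G$ has a strictly convex
drawing on $\Lambda$ of diameter at most $S+224$.
\end{proposition}

The proof occupies the rest of this section and the next two. Admissible
systems of size $O(n)$ are constructed in Section~\ref{sec:construction}.

Walk counterclockwise around an inner face $F$. Write down the \emph{term}
$D_i(F)$ for the outgoing arc of color $i$, and the term $-D_i(c)$ for an
incoming arc of color $i$ from a child $c$. By (S2) we get the following cyclic
list, in which the directions are correct to within $1^\circ$.
\begin{equation}\label{eq:list}
\begin{array}{cccccc}
D_1(F),&-D_3(\cdot),\dots,&D_2(F),&-D_1(\cdot),\dots,&D_3(F),&-D_2(\cdot),\dots\\
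0^\circ&60^\circ&120^\circ&180^\circ&240^\circ&300^\circ
\end{array}
\end{equation}
The incoming terms of color $i$ form the \emph{chain} of color $i$ of $F$,
which may be empty. By (A3), the directions increase strictly along the list.

To each edge of $F$, directed counterclockwise, we assign the sum of the terms
of the arcs that cross it. By (S1) and (S2), this is either a single term, or
the sum of an outgoing term and a chain term next to it in the list. All these
edge vectors have length at least $L$. The two faces at an inner edge assign
opposite vectors to its two orientations, and by (A2) the vectors around each
inner face add up to zero. Since the inner faces generate all cycles, there is
a placement $\Gamma$ of the vertices with these edge vectors.

\begin{lemma}\label{real}
$\Gamma$ is a strictly convex drawing whose outer polygon has perimeter $S$.
\end{lemma}
\begin{proof}
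The direction of a sum of two neighboring terms lies between their directions.
So every inner face is sorted. The counterclockwise edge vectors of side $i$
are the vectors $D_i(c)$ of the children of $b_i$, in their order. By (A1) and
(A3), the outer polygon is sorted too, and Lemma~\ref{criterion} applies.
\end{proof}

We regard side $i$ as the chain of color $i$ of the outer polygon, with the
terms $D_i(c)$. A chain with $K\ge2$ terms is drawn as a path
$P_0P_1\dots P_K$ whose edge vectors are these terms and whose \emph{joints}
$P_1,\dots,P_{K-1}$ are vertices of $\Gamma$. The point $P_0$ is the vertex
before $P_1$, unless the first term shares its edge with an outgoing term $D$;
then that vertex is $P_0-D$. In the same way, the vertex after $P_{K-1}$ is
$P_K$ or $P_K+D'$ for an outgoing term $D'$.

\section{Rough Perturbation}
\label{sec:rough}

Let $\nu_i$ be $a_i$ rotated by $+90^\circ$. The \emph{normal} of a chain of
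color $i$ is $\nu_i$ for an inner face and $-\nu_i$ for the outer polygon. In
both cases it points out of the polygon. Any two of the six possible normals
differ by at least $60^\circ$.

Let $\Pi$ be an inner face or the outer polygon of $\Gamma$. A vertex is
\emph{critical} for $\Pi$ if the boundary of $\Pi$ turns by at most $10^\circ$
there.

\begin{lemma}\label{critical}
\begin{enumerate}
\item[\rm(a)] A critical vertex of $\Pi$ is a joint of a chain of $\Pi$. If
this chain has color $i$, the two edges of $\Pi$ at the vertex are parallel to
$a_i$ to within $11^\circ$.
\item[\rm(b)] No vertex is critical for two polygons.
\item[\rm(c)] Let $uv$ be an edge of $\Pi$ that consists of a single term, from
a chain with normal $\nu$. If $u$ is not critical for $\Pi$, then $u$ is not a
critical joint of any chain with normal $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The turn at a vertex is at least the turn between the two terms that meet
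there. This exceeds $58^\circ$ unless both terms are in the same chain. The
directions of the two edges differ by at most $10^\circ$ and enclose the
directions of these terms, which gives the second claim.

(b) By (a), the face bounded by $\Pi$ contains, near a critical joint of color
$i$, all rays within less than $79^\circ$ of the direction $-\nu_i$. This holds
also for the outer face, which lies outside its polygon. Two such sectors
always overlap, since their axes differ by $0^\circ$ or $120^\circ$. But the
faces of $\Gamma$ do not overlap.

(c) If $\Pi$ is the outer polygon, no other chain has normal $\nu$. Let $\Pi$
be an inner face and $\nu=\nu_i$. By \eqref{eq:list}, the terms of the other
edge of $\Pi$ at $u$ differ in direction from the term of $uv$ by at most
$122^\circ$. So $\Pi$ has an angle of at least $58^\circ$ at $u$, one leg of
which is parallel to $a_i$ to within $1^\circ$. This angle contains a ray that
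makes $45^\circ$ with $-\nu_i$. Thus the sector described in (b) cannot belong
to another face.
\end{proof}

The rough perturbation moves each critical vertex by $100\,\nu$, where $\nu$
is the normal of the chain in which it is critical. By
Lemma~\ref{critical}(a,b), this is well defined.

\section{Fine Perturbation}
\label{sec:fine}

\subsection{Convex Chains in the Lattice}

\begin{lemma}\label{chain}
Let $P_0\dots P_K$ be any translate of a chain. There are points
$Q_0,\dots,Q_K\in\Lambda$ with $|Q_j-P_j|\le12$ such that the path
$Q_0\dots Q_K$ turns strictly left at $Q_1,\dots,Q_{K-1}$.
\end{lemma}
\begin{proof}
Let $\sigma_1<\dots<\sigma_K$ be the slopes of the chain. We write
$Q_j-P_j=(\xi_j,\eta_j)$, and we choose $Q_0$ with $|\xi_0|,|\eta_0|\le1$.
Given $Q_{j-1}$, follow the line of slope $\sigma_j$ from $Q_{j-1}$ to the
abscissa of $P_j$, and apply \eqref{eq:good} at this point. We get a lattice
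point $Q_j$ with
\[ |\xi_j|\le1,\qquad
\eta_j=\eta_{j-1}+\sigma_j(\xi_j-\xi_{j-1})+\zeta_j,\qquad |\zeta_j|\le6/k. \]
Summation by parts gives
\[ \eta_j=\eta_0+\sigma_j\xi_j-\sigma_1\xi_0
-\sum_{l=1}^{j-1}(\sigma_{l+1}-\sigma_l)\xi_l+\sum_{l=1}^j\zeta_l . \]
We have $|\sigma_l|<7/4$, $\sigma_K-\sigma_1\le1/50$, and $K\le k$. Therefore
$|\eta_j|\le 11$ and $|Q_j-P_j|\le12$.

Let $\omega$ be as in (A3). The segment $Q_{j-1}Q_j$ has horizontal extent at
least $L\omega\cos61^\circ-2\ge L\omega/3$. Its slope thus differs from
$\sigma_j$ by at most $18/(kL\omega)<\delta/(2k\omega)$. So the slopes are
still strictly increasing. Since the path is monotone in the horizontal
direction, it turns left.
\end{proof}

\subsection{Putting the Chains Together}

For every chain $P_0\dots P_K$ with $K\ge2$ and normal $\nu$, we apply
Lemma~\ref{chain} to its translate by $100\,\nu$. If the joint $P_j$ is
critical in this chain, its final position is $Q_j$. The other points $Q_j$
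are only auxiliary. A vertex that is critical for no polygon goes to a nearest
point of $\Lambda$. We write $v^*$ for the final position of $v$.

Every vertex moves by at most 112, so every edge turns by at most
$\arcsin(224/L)<1^\circ$. Consecutive edge directions of a polygon $\Pi$ thus
stay in strictly increasing order at all vertices that are not critical for
$\Pi$. The critical vertices are covered by the next lemma.

\begin{lemma}\label{turn}
Let $u,v,u'$ be consecutive vertices of $\Pi$ in counterclockwise order, where
$v$ is critical for $\Pi$. Then $u^*,v^*,u'^*$ make a strict left turn.
\end{lemma}
\begin{proof}
Let $v=P_j$ in a chain with normal $\nu$, so that $v^*=Q_j$. We claim that
$u^*$ equals $Q_{j-1}$ or lies to the left of the directed line $Q_{j-1}Q_j$.
The right-hand unit normal $\nu'$ of this line is within $2^\circ$ of $\nu$,
and hence
\[ \langle Q_{j-1}-P_{j-1},\nu'\rangle\ge100\cos2^\circ-12>87 . \]

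Case I. $u=P_{j-1}$, and $u$ is critical for $\Pi$. Then $u$ is a joint of the
same chain, and $u^*=Q_{j-1}$.

Case II. $u=P_{j-1}$, and $u$ is not critical for $\Pi$. By
Lemma~\ref{critical}(c), the rough perturbation leaves $u$ in place or moves it
in a direction at least $60^\circ$ away from $\nu$. So
$\langle u^*-P_{j-1},\nu'\rangle\le100\cos58^\circ+12<66$.

Case III. $j=1$ and $u=P_0-D$, where $D$ is the outgoing term before the
chain. By \eqref{eq:list}, the angle between $D$ and $\nu'$ is at most
$33^\circ$. So $\langle u^*-P_0,\nu'\rangle\le112-L\cos33^\circ<0$.

This proves the claim. Symmetrically, $u'^*$ equals $Q_{j+1}$ or lies to the
left of $Q_jQ_{j+1}$. By Lemma~\ref{critical}(a), the four vectors below lie
within $12^\circ$ of a common direction, so we can compare their direction
angles. Using Lemma~\ref{chain} in the middle, we get
\[ \arg(v^*-u^*)\le\arg(Q_j-Q_{j-1})<\arg(Q_{j+1}-Q_j)\le\arg(u'^*-v^*).
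\qedhere \]
\end{proof}

All polygons are therefore still sorted, and Lemma~\ref{criterion} completes
the proof of Proposition~\ref{rounding}.

\section{Choosing the Vectors}
\label{sec:construction}

We begin with an observation on unit vectors $e_1,e_2,e_3$ that point along
$a_1,a_2,a_3$. Any vector $z$ lies in the cone of two of them, whose opening
angle is at most $122^\circ$. Projecting on the bisector of this cone shows
that
\begin{equation}\label{eq:cone}
z=\textstyle\sum_j\gamma_je_j\quad\text{for some }\gamma_j\ge0
\text{ with }\sum_j\gamma_j\le3|z|.
\end{equation}
Given $\beta_1,\beta_2,\beta_3\ge0$, we apply this to $z=-\sum_j\beta_je_j$ and
put $\lambda^0_j=\beta_j+\gamma_j$. Then
\begin{equation}\label{eq:triangle}
\lambda_j^0\ge\beta_j,\qquad\textstyle\sum_j\lambda_j^0e_j=0,\qquad
\sum_j\lambda_j^0\le4\sum_j\beta_j .
\end{equation}

\subsection{Cubic Area in Linear Time}
\label{sec:simple}

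The $O(n)\times O(n^2)$ grid has a direct solution. Take $w=1$ and $h=k=2n$.
Then every slope is good: round the abscissa first, and then the ordinate.

Number the nodes of $T_i$ in preorder, and let $\pi_i(F)\le2n$ be the number
of $F$. Let $e_i(F)$ be the unit vector with slope $s_i+\delta\pi_i(F)/k$ that
points along $a_i$. For every inner face $F$, choose $\lambda^0_i(F)$ by
\eqref{eq:triangle} with $\beta_1=\beta_2=\beta_3=L$. Writing $T_i(F)$ for the
subtree of $T_i$ rooted at $F$, we set
\[ D_i(F)=\sum_{F'\in T_i(F)}\lambda_i^0(F')\,e_i(F'). \]
Condition (A1) is clear, and (A2) is the equation in \eqref{eq:triangle}. The
vector $D_i(F)$ has length at least $L$, and its slope is a weighted average of
the slopes in $T_i(F)$. The subtrees of siblings occupy disjoint, increasing
ranges of preorder numbers. This gives (A3) with $\omega=1$. The size is at
most $24Ln$, so Proposition~\ref{rounding} yields an $O(n)\times O(n^2)$ grid.

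The subtree sums, the drawing $\Gamma$ and the two perturbations need a
constant number of operations per edge, where we count arithmetic on real
numbers and rounding as unit steps. This proves the last sentence of
Theorem~\ref{main}.

\subsection{The Slopes}
\label{sec:slopes}

We turn to the general case of part~(i). Rotating the grid by $90^\circ$
exchanges $w$ and $k/w$, so we may assume $w\le h$. Multiplying $h$ and $k$ by
$10^{10}$ changes only the constant in the result. Thus we may assume
\[ k\ge10^{10},\qquad h\ge\sqrt k . \]
Not all slopes need to be good now, but the following theorem provides enough
good ones. Its proof is postponed to Section~\ref{sec:good}.

\begin{theorem}\label{good}
For every real $s$ there is a function $\psi\colon\mathbb R\to\mathbb R$ whose
values are good slopes, such that $|\psi(0)-s|\le4/h$, $\psi(t)=\psi(0)+t$ for
$|t|\le1/k$, and
\[ t'-t\;\le\;\psi(t')-\psi(t)\;\le\;2(t'-t)+6/h\qquad\text{for all }t<t'. \]
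\end{theorem}

We want the slope to vary little along every path to the root. To achieve
this, the largest child of a node inherits its slope, and a node with two large
children uses small gaps between the slopes. According to (A3), small gaps are
paid for by long edges.

\begin{lemma}\label{tree}
Let $T$ be an ordered rooted tree with $N$ nodes, each having at most $k$
children, and let $s\in\mathbb R$. There are good slopes $\sigma(v)$ and
numbers $\omega(v)\ge1$, for the nodes $v$ of $T$, with these properties.
\begin{enumerate}
\item[\rm(a)] The slopes of consecutive children of $v$ increase by at least
$\delta/(k\omega(v))$.
\item[\rm(b)] $\sum_vK(v)\,\omega(v)\le5N$, where $K(v)$ is the number of
children of $v$.
\item[\rm(c)] On every downward path $v_0,v_1,\dots,v_r$ from the root,
\[ |\sigma(v_0)-s|+\sum_{j=1}^r|\sigma(v_j)-\sigma(v_{j-1})|\le1/100. \]
\end{enumerate}
\end{lemma}
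\begin{proof}
Let $m(v)$ be the number of nodes in the subtree of $v$. Among the children of
a node, one with the largest $m$ is \emph{heavy}, and the others are
\emph{light}. Let $m'(v)$ be the largest $m(c)$ over the light children $c$ of
$v$, or 0 if there are none. Put
\[ \omega(v)=\max\bigl\{1,\sqrt{m'(v)/k}\,\bigr\}. \]
Set $t=0$ at the root. If $v$ has the children $c_1,\dots,c_K$, of which
$c_{j_0}$ is heavy, set
\[ t(c_j)=t(v)+\frac{j-j_0}{k\,\omega(v)} . \]
Finally, let $\sigma(v)=\psi(\delta\,t(v))$, with $\psi$ from
Theorem~\ref{good}. Then (a) holds.

(b) For $M>0$, the nodes with $m(v)\ge M$ form a tree with at most $N/M$
leaves. Nodes with $m'(v)\ge M$ are branching nodes of this tree, so there are
at most $N/M$ of them. For $j\ge0$, the nodes with $4^jk<m'(v)\le4^{j+1}k$ thus
contribute at most $N/(4^jk)\cdot k\cdot2^{j+1}=2N/2^j$ to the sum. The nodes
with $m'(v)\le k$ contribute at most $N$. The total is at most $5N$.

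(c) A step to a heavy child changes neither $t$ nor $\sigma$. For a step from
$v$ to a light child $c$,
\[ |t(c)-t(v)|\le\frac{K(v)}{k\,\omega(v)}
\le\min\Bigl\{1,\ \frac{m(v)}k,\ \sqrt{k/m(c)}\Bigr\},
\qquad m(c)\le m(v)/2 . \]
By the third bound in the minimum, the light steps with $m(c)\ge M$ change $t$
by at most $\sqrt{k/M}\,\sum_{j\ge0}2^{-j/2}<4\sqrt{k/M}$ in total. Of the
light steps with $m(c)<k$, the first changes $t$ by at most~1. By the second
bound, the later ones change it by at most $1,\frac12,\frac14,\dots$\,. Hence
the total variation of $t$ along the path is at most $4+1+2=7$.

The light steps with $m(c)\ge k^3$ precede the other light steps. During them
$|\delta t|\le4\delta/k\le1/k$, so $\psi$ acts as a translation. The additive
term $6/h$ of Theorem~\ref{good} is therefore needed only for the other light
steps, of which there are at most $3\log_2k+1$. The expression in (c) is at
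most
\[ \frac4h+14\delta+(3\log_2k+1)\frac6h
\le14\delta+\frac{18\log_2k+10}{\sqrt k}\le\frac1{100}. \qedhere \]
\end{proof}

\subsection{The Lengths}
\label{sec:lengths}

Apply Lemma~\ref{tree} to $T_i$ and $s_i$, and call the results $\sigma_i$ and
$\omega_i$. For an inner face $F$, let $e_i(F)$ be the unit vector of slope
$\sigma_i(F)$ that points along $a_i$. It exists by Lemma~\ref{tree}(c). Let
$\beta_i(F)$ be $L$ times the value of $\omega_i$ at the parent of $F$ in
$T_i$. Lemma~\ref{tree}(b) gives $\sum_{i,F}\beta_i(F)\le30Ln$.

\begin{lemma}\label{lengths}
There are numbers $X_i(F)\ge\beta_i(F)$ such that the vectors
$D_i(F)=X_i(F)\,e_i(F)$ form an admissible system of size at most $240Ln$.
\end{lemma}
\begin{proof}
Conditions (A1) and (A3) hold for any $X_i(F)\ge\beta_i(F)$. We introduce
unknowns $\lambda_i(F)$ and put
\[ X_i(F)=\sum_{F'\in T_i(F)}\lambda_i(F'). \]
Then (A2) becomes
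\begin{equation}\label{eq:closure}
\sum_{j=1}^3\lambda_j(F)\,e_j(F)=\sum_{(i,c)}X_i(c)\bigl(e_i(c)-e_i(F)\bigr),
\end{equation}
where $(i,c)$ ranges over the colors $i$ and the children $c$ of $F$ in $T_i$.
By \eqref{eq:cone}, we can write
\[ e_i(c)-e_i(F)=\sum_j\gamma_j(i,c)\,e_j(F),\qquad\gamma_j(i,c)\ge0,\qquad
\sum_j\gamma_j(i,c)\le3\,|\sigma_i(c)-\sigma_i(F)| . \]
Here we used that the angle between the two unit vectors is at most the
difference of their slopes. Choose $\lambda^0_j(F)$ by \eqref{eq:triangle} for
the numbers $\beta_j(F)$. For \eqref{eq:closure} it suffices that
\[ \lambda_j(F)=\lambda_j^0(F)+\sum_{(i,c)}\gamma_j(i,c)\,X_i(c)
\qquad\text{for all $j$ and $F$.} \]
This is a linear system $\lambda=\lambda^0+A\lambda$ with a nonnegative matrix
$A$. The unknown $\lambda_i(F')$ occurs in $X_i(c)$ exactly when $c$ lies on
the path from $F'$ to the root of $T_i$. By Lemma~\ref{tree}(c), every column
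sum of $A$ is therefore at most $3/100$. So the series
$\lambda=\sum_{r\ge0}A^r\lambda^0$ converges to a solution. It satisfies
$\lambda\ge\lambda^0$, which gives $X_i(F)\ge\beta_i(F)$. The size of the
system is
\[ \|\lambda\|_1\le2\,\|\lambda^0\|_1\le8\sum_{i,F}\beta_i(F)\le240Ln.
\qedhere \]
\end{proof}

Lemma~\ref{lengths} and Proposition~\ref{rounding} prove part~(i) of
Theorem~\ref{main}, say with a grid of size $C_0nw\times C_0nk/w$, where
$C_0\ge1$. Part~(iii) is a special case. For part~(ii), take $C=C_0^2$, $k=n$,
and $w=\min\{n,W/(C_0n)\}$. Conversely, the wheel has a face with $n-1$
vertices. This face needs area $\Omega(n^3)$ \cite{A,BT}, and it has at most
two vertices on each grid line, which forces $W,H\ge(n-3)/2$.

\section{Good Slopes}
\label{sec:good}

It remains to prove Theorem~\ref{good}. When $\Lambda$ is stretched to
$\mathbb Z^2$, the slope $\sigma$ becomes $\alpha=\sigma h/w$. We call $\sigma$
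\emph{exceptional} if
\begin{equation}\label{eq:dirichlet}
\Bigl|\alpha-\frac pq\Bigr|\le\frac1{qw}
\end{equation}
for some reduced fraction $p/q$ with $1\le q<w/8$.

\begin{lemma}\label{nonexceptional}
If $\sigma$ is not exceptional, all slopes within $1/k$ of $\sigma$ are good.
\end{lemma}
\begin{proof}
By Dirichlet's approximation theorem, \eqref{eq:dirichlet} holds for some
reduced fraction with $1\le q\le w$. By assumption, $q\ge w/8$. In the
stretched plane, consider a line of slope $\alpha$ through a given point
$(X,Y)$, at the abscissas $\lceil X\rceil+j$ for $0\le j<q$. These are within
$w$ of $X$. Modulo~1, the numbers $jp/q$ run through all multiples of $1/q$,
and $|j\alpha-jp/q|\le1/w$. So at one of these abscissas the ordinate of the
line is within $1/(2q)+1/w\le5/w$ of an integer. In the original scale, this
gives \eqref{eq:good} with $|\xi|\le1$ and $|\zeta|\le5/k$. Changing $\sigma$
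by at most $1/k$ changes $\zeta$ by at most $1/k$.
\end{proof}

\begin{lemma}\label{measure}
In an interval of length $\ell$, the exceptional slopes have measure at most
$\ell/2+3/h$.
\end{lemma}
\begin{proof}
The relevant fractions $p/q$ lie in an interval of length
$\ell'=\ell h/w+2/w$. We may assume that there is at least one. Let
$q_1\le\dots\le q_r<w/8$ be their denominators. The first $j$ fractions have
mutual distances at least $1/q_j^2$, and hence $j-1\le\ell'q_j^2$. It follows
that
\[ \sum_{j=1}^r\frac1{q_j}\le1+\sum_{j=2}^r\sqrt{\frac{\ell'}{j-1}}
\le1+2\sqrt{\ell'(r-1)}\le1+2\ell'q_r\le1+\frac{\ell'w}4 . \]
The corresponding intervals \eqref{eq:dirichlet} have total length at most
$2/w+\ell'/2=\ell h/(2w)+3/w$. Multiplication by $w/h$ converts this into the
claimed bound.
\end{proof}

\paragraph{Wrap-up.}
By Lemma~\ref{measure}, some slope $\sigma_0\in[s-4/h,\,s+4/h]$ is not
exceptional. The set of good slopes is closed, because for a fixed point
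$(x,y)$ and bounded $\sigma$, only finitely many lattice points can occur in
\eqref{eq:good}. Put $\psi(0)=\sigma_0$. For $t>0$, let $\psi(t)$ be the
smallest $\sigma$ such that the good slopes in $[\sigma_0,\sigma]$ have
measure~$t$, and define $\psi$ symmetrically for $t<0$. These values exist by
the two lemmas, and they are good since they are limits of good slopes.
Lemma~\ref{nonexceptional} gives $\psi(t)=\sigma_0+t$ for $|t|\le1/k$. For
$t<t'$, the good slopes in the interval $[\psi(t),\psi(t')]$ have measure
exactly $t'-t$. By the two lemmas, the length $\ell$ of this interval satisfies
$\ell/2-3/h\le t'-t\le\ell$. This proves Theorem~\ref{good}, and with it
Theorem~\ref{main}. \qed

\section{Conclusion}
\label{sec:conclusion}

The worst-case area of strictly convex grid drawings of three-connected planar
graphs is $\Theta(n^3)$. It would be desirable to reach this bound with
constants as small as those of~\cite{BGMS}.

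\paragraph{Lower Bounds.}
Nested triangles require width and height $\Omega(n)$, see~\cite{FPP}, so
part~(iii) of Theorem~\ref{main} is optimal. A graph with $\Omega(n/k)$ faces
of size $k$ requires area $\Omega(nk^2)$; for outerpaths with strictly convex
inner faces, this is the right order~\cite{BDFLS}. One might therefore expect
the optimal bound in part~(i) to be $n^2+nk^2$. This is false. The reason is
that the face areas of an octahedron cannot be prescribed freely, an
observation of Ringel~\cite{Ri}.

\begin{proposition}
There is an $\varepsilon>0$ such that, for all integers $3\le k<n$, some
three-connected planar graph with $O(n)$ vertices and faces of at most $k$
edges needs area $\Omega\bigl(k^3(n/k)^{1+\varepsilon}\bigr)$ in every strictly
convex grid drawing.
\end{proposition}
\begin{proof}
To \emph{refine} a triangle $x_1x_2x_3$, place a triangle $y_1y_2y_3$ inside it
and join $x_i$ to $y_j$ for all $i\ne j$. The three faces $x_iy_{i+1}y_{i+2}$
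are its \emph{corners}. We claim that there is a constant $\theta<1/3$ such
that, in every straight-line drawing of this plane graph, some corner has at
most $\theta$ times the area of $x_1x_2x_3$. Otherwise, fix $x_1x_2x_3$ by an
affine map and pass to a limit in which each corner has a third of the area and
the other four triangles have area zero. Then $y_i$ lies on the side opposite
$x_i$, and not at an endpoint, since no corner is degenerate. Moreover,
$y_1,y_2,y_3$ are collinear. But no line meets the relative interiors of all
three sides of a triangle.

Let $d=\lceil\log_3(n/k)\rceil$. Refine a triangle, then its corners, and so
on, for $d+1$ rounds. Into each final corner put a new $k$-gonal face, and
triangulate the ring around it without chords of the $k$-gon. The graph is
three-connected and has $O(n)$ vertices. Whatever the outer face is, some
corner of the first round is drawn with its contents inside. Applying the claim
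$d$ times, we find a $k$-gon with at most $\theta^d$ times the total area. This
$k$-gon has area $\Omega(k^3)$, and the proposition follows with
$\theta=3^{-1-\varepsilon}$.
\end{proof}

In the same notation, our upper bound is $O\bigl(k^3(n/k)^2\bigr)$. We have not
determined the correct order for intermediate~$k$.

\paragraph{Extensions.}
Strictly convex drawings exist more generally for two-connected plane graphs
that become three-connected when a new vertex is joined to the whole outer
cycle, see~\cite{BR}. Applying Theorem~\ref{main} to the enlarged graph, with a
new triangle as the outer face, makes all \emph{inner} faces of such a graph
strictly convex on an $O(nw)\times O(nk/w)$ grid. Here $k$ needs to bound only
the inner faces. We leave open whether area $O(n^3)$ suffices for these graphs
when the outer polygon must be strictly convex as well.

\end{document}
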